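\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of The Asymptotics of Ricci Flow Neckpinch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
    \large Abstract
\end{center}

Mahmoudian showed in \cite{Mah} that a Type-I neckpinch with rotational and reflection symmetry approaches the cylinder in one of three ways: at the rate $1/\tau$ with a quadratic profile, exponentially with a Hermite profile, or faster than every exponential. We give a short and self-contained proof of this theorem. One application of the maximum principle bounds the slope of the radius on the whole manifold by its size near the equator. This makes the non-linearity quadratically small without any cut-off, and the three alternatives then follow from scalar ODEs.

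\section{Introduction}

Consider a Ricci flow
$$\frac{\partial g}{\partial t} = -2 Rc[g(t)] \qquad 0\leq t < T$$
on a closed manifold $M^{n+1}$, $n\geq 2$, which becomes singular at time $T$, and rescale it by setting
$$\tilde g(\tau)=\frac{g(t)}{T-t} \qquad \tau=-\log(T-t).$$
The flow is \textit{Type-I} if the curvature of $\tilde g(\tau)$ is bounded independently of $\tau$. It has a \textit{neckpinch} at $p\in M$ if $(M,\tilde g(\tau),p)$ converges in the pointed smooth sense to the cylinder $\mathbb{S}^n\times\mathbb{R}$ of radius $\sqrt{2(n-1)}$. We are interested in the leading term of the difference between $\tilde g$ and this cylinder.

Angenent and Knopf constructed rotationally symmetric neckpinches on the sphere in \cite{AK1}, and found a quadratic profile of size $1/\tau$ for a class of them in \cite{AK2}. Exponentially small Hermite profiles appear in the degenerate neckpinches of Angenent, Isenberg and Knopf \cite{AIK}. Mahmoudian \cite{Mah} proved that a symmetric Type-I neckpinch has a profile of one of these two kinds, unless it converges faster than every exponential. The model for this result is the description of blow-up for the semilinear heat equation by Filippas and Kohn \cite{FK} and by Herrero and Vel\'azquez \cite{HV}. See \cite{SX, SWX} for counterparts in mean curvature flow.

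The proof in \cite{Mah} first controls the solution up to rescaled distance $A\sqrt\tau$ from the equator. This uses convergence of Type-I blow-ups to shrinkers, the classification of conformally flat shrinkers, Sturmian theory, Hamilton--Ivey pinching and a barrier for a quasilinear equation. The solution is then cut off, and the errors are handled by weighted integral inequalities and a variant of the Merle--Zaag lemma \cite{MZ}.

More recently, cylindrical singularities have been studied without symmetry. Fang and Li \cite{FL} proved strong uniqueness of the tangent flow. Bamler and Lai \cite{BL} obtained differential inequalities of arbitrarily high order for the leading modes, by applying their PDE--ODI principle in a harmonic map heat flow gauge constructed for the purpose. These theories have a much wider scope than the present note, and require much more work. For one family of neckpinches with monotone radius, Adams \cite{Ad} sketches a derivation of the quadratic profile by upper and lower barriers.

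The proof given here uses none of these results. Its starting point is that the slope of the radius solves a linear equation whose potential is a curvature, whose non-local drift has a favorable sign, and whose boundary condition at the poles is the Neumann condition. A large power of the distance from the equator is therefore a barrier all the way to the poles. Besides the Ricci flow equations for a warped product, we quote only the basic properties of Hermite polynomials and one interpolation inequality on an interval.

\section{Main Result and Outline of The Proof}

\subsection{Statement of The Main Theorem}

We use the notation of \cite{AK2, Mah}. A \textit{rotationally symmetric} flow on $S^{n+1}$ has the form
$$g(t)=\varphi^2(t,x)\,dx^2+\psi^2(t,x)\,g_{can} \qquad -1<x<1$$
away from the two \textit{poles} $x=\pm1$, where $g_{can}$ is the metric of the unit $n$-sphere. It is \textit{reflection symmetric} if $\varphi$ and $\psi$ are even in $x$. Let $s=\int_0^x\varphi\,dx$ be the signed distance from the \textit{equator} $x=0$, and put
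$$\sigma=\frac{s}{\sqrt{T-t}} \qquad u(\tau,\sigma)=\frac{\psi}{\sqrt{2(n-1)(T-t)}}.$$
The modified Hermite polynomials are $h_m(\sigma)=H_m(\sigma/2)$, with $H_m$ the classical ones. In this normalization they are monic, and $h_0=1$, $h_2=\sigma^2-2$.

\begin{thm}[Mahmoudian]\label{main}
Let $g(t)$, $0\leq t<T$, be a Type-I Ricci flow on $S^{n+1}$ with rotational and reflection symmetry. Suppose it has a neckpinch at the equator at time $T$, so that $u\to1$ uniformly on compact sets as $\tau\to\infty$. Then one of the following alternatives occurs.
\begin{enumerate}
    \item For each $A>0$ there are $C_A$ and $\tau_A$ such that $|u-1|\leq C_Ae^{-A\tau}$ whenever $\tau\geq\tau_A$ and $|\sigma|\leq A\sqrt\tau$.
    \item Uniformly on compact sets,
    $$u(\tau,\sigma)=1+\frac{\sigma^2-2}{8\tau}+o\Big(\frac1\tau\Big).$$
    \item There are an integer $m\geq3$ and a constant $c$ such that, uniformly on compact sets,
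    $$u(\tau,\sigma)=1+c\,e^{\frac{2-m}{2}\tau}h_m(\sigma)+o\big(e^{\frac{2-m}{2}\tau}\big).$$
    Moreover $m$ is even and $c\neq0$.
\end{enumerate}
\end{thm}

\subsection{Remarks About Assumptions}

Let the poles be at $\sigma=\pm D(\tau)$. The function $u$ is even in $\sigma$, smooth on $\{|\sigma|\leq D(\tau)\}$, and vanishes exactly at the poles. The radial and spherical sectional curvatures of $\tilde g=d\sigma^2+2(n-1)u^2g_{can}$ are
$$K=-\frac{u_{\sigma\sigma}}{u} \qquad L=\frac{1}{2(n-1)u^2}-\frac{u_\sigma^2}{u^2}.$$
Apart from the symmetries, the hypotheses enter only through the following two facts, in which $B$ is a constant:
\begin{gather}
    |K|\leq B \quad\text{and}\quad |2K+(n-1)L|\leq B, \label{typeI}\\
    D(\tau)\to\infty \quad\text{and}\quad u\to1 \text{ in $C^1$ on compact sets}. \label{conv}
\end{gather}
The first is the Type-I condition. In the second, convergence of $u_\sigma$ follows from that of $u$, because $|u_{\sigma\sigma}|\leq Bu$.

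One can also read \eqref{conv} off the geometric definition of a neckpinch. The Ricci eigenvalues $nK$ and $K+(n-1)L$ have multiplicities $1$ and $n\geq 2$, so they must tend to $0$ and $\frac12$ respectively at bounded distance from the equator. Since $u_\sigma(\tau,0)=0$, the formula for $L$ gives $u(\tau,0)\to1$. The ODE $u_{\sigma\sigma}=-Ku$ then gives \eqref{conv}.

As in \cite{Mah}, we do not decide whether the first alternative can actually occur.

\subsection{Outline of The Proof}

We work with the quantities
$$v=u_\sigma \qquad w=u^2-1 \qquad G(\tau,\sigma)=\int_0^\sigma\frac{v^2}{u^2}\,d\xi$$
and with the operator
$$\mathcal L=\frac{\partial^2}{\partial\sigma^2}-\frac\sigma2\frac{\partial}{\partial\sigma}+1.$$
Subscripts $\tau$ denote derivatives at fixed $\sigma$. Since $(v/u)_\sigma=-K-v^2/u^2$ and $v(\tau,0)=0$, we have
\begin{equation}\label{GK}
    G+\frac vu=-\int_0^\sigma K\,d\xi.
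\end{equation}

\begin{lem}
For $|\sigma|<D(\tau)$, the functions $v$ and $w$ satisfy
\begin{gather}
    v_\tau=v_{\sigma\sigma}-\Big(\frac\sigma2+nG\Big)v_\sigma+\big(2K+(n-1)L\big)v, \label{veq}\\
    w_\tau=\mathcal Lw-4v^2-2nGuv. \label{weq}
\end{gather}
\end{lem}
\begin{proof}
At fixed $x$, Ricci flow is the system (see \cite{AK1})
$$\psi_t=\psi_{ss}-(n-1)\frac{1-\psi_s^2}{\psi} \qquad \varphi_t=n\frac{\psi_{ss}}{\psi}\varphi.$$
Thus the $\tau$-derivatives of $u$ and $\sigma$ at fixed $x$ are
$$u_{\sigma\sigma}+\frac12\Big(u-\frac1u\Big)+(n-1)\frac{v^2}{u} \qquad\text{and}\qquad \frac\sigma2-n\int_0^\sigma K\,d\xi.$$
The chain rule and \eqref{GK} give
$$u_\tau=u_{\sigma\sigma}-\Big(\frac\sigma2+nG\Big)v+\frac12\Big(u-\frac1u\Big)-\frac{v^2}{u}.$$
Differentiating in $\sigma$ gives \eqref{veq}. Multiplying by $2u$ instead, and using $w_{\sigma\sigma}=2uu_{\sigma\sigma}+2v^2$, gives \eqref{weq}.
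\end{proof}

In section \ref{apriori} we show that a bound $v=O(\omega(\tau))$ on one fixed interval extends, with a polynomial weight, to the whole manifold. The non-linearity in \eqref{weq} is then $-4v^2+O(\omega^3)$ in Gaussian $L^2$. In section \ref{asympt} we deduce that $w$ is a finite sum of Hermite modes up to $O(\omega^2)$. It remains to choose $\omega$. We take a running maximum of the slope in section \ref{neutral}, and an exponential in section \ref{exp}.

Several ideas come from earlier work. Large powers of $\sigma$ are played against the drift $\frac\sigma2\partial_\sigma$ in integral form in \cite{FK} and \cite{Mah}, and in weighted supremum norms by Bricmont and Kupiainen \cite{BK}. An unweighted maximum principle for the slope is in \cite{AK1}. Estimating a derivative of the radius first, using the sign of $G$, and recovering the constant mode afterwards are all features of \cite{Mah}. The unknown $u^2-1$ is also used in \cite{Ad}. The running maximum is a one-sided analogue of Tao's frequency envelopes \cite{Tao}, and the iteration in section \ref{exp} is the classical one, as in \cite{HV}.

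All estimates below are for sufficiently large $\tau$. Constants may depend on the flow and on the other data of a statement, but never on $\tau$ or $\sigma$.

\section{Apriori Estimates}\label{apriori}

Given $\Lambda>0$, let
$$k=k_\Lambda=2(B+\Lambda+2).$$
We call a positive, bounded, continuous function $\omega(\tau)$, defined for large $\tau$, \textit{$\Lambda$-admissible} if
$$e^{\Lambda\tau}\omega(\tau)\text{ is non-decreasing} \qquad\text{and}\qquad \max_{|\sigma|\leq k}|v(\tau,\sigma)|=O(\omega(\tau)).$$
By \eqref{conv}, the function $\omega=1$ is admissible for every $\Lambda$.

\subsection{Estimate For $u_\sigma$}

\begin{prop}\label{slope}
If $\omega$ is $\Lambda$-admissible, there is a constant $C_1$ such that
\begin{equation}\label{vbound}
    |v(\tau,\sigma)|\leq C_1\,\omega(\tau)(1+|\sigma|)^k \qquad\text{for all } |\sigma|\leq D(\tau).
\end{equation}
\end{prop}
\begin{proof}
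Since $v$ is odd, we only need to treat $\sigma\geq k$. Fix $\tau_0$ so that $D(\tau)>k$ and $|v(\tau,k)|\leq C\omega(\tau)$ for $\tau\geq\tau_0$. Given $\tau_1>\tau_0$, let $N$ be the maximum of $e^{\Lambda\tau}\sigma^{-k}|v|$ on the compact set
$$\tau_0\leq\tau\leq\tau_1 \qquad k\leq\sigma\leq D(\tau).$$
We may assume $N>0$. Since \eqref{veq} is also solved by $-v$ with the same coefficients, we may assume $v>0$ at a maximum point. There $\Phi=Ne^{-\Lambda\tau}\sigma^k$ touches $v$ from above.

This point is not at the pole. Touching at the right endpoint would require $v_\sigma\geq\Phi_\sigma>0$, whereas $v_\sigma=-Ku=0$ at the pole.

Suppose the point has $\tau>\tau_0$ and $k<\sigma<D(\tau)$. Then at this point
$$v_\tau\geq-\Lambda\Phi \qquad v_\sigma=\frac k\sigma\Phi \qquad v_{\sigma\sigma}\leq\frac{k(k-1)}{\sigma^2}\Phi\leq\Phi \qquad G\geq0.$$
So \eqref{veq} and \eqref{typeI} give
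$$-\Lambda\Phi\leq\Big(1-\frac k2+B\Big)\Phi=-(\Lambda+1)\Phi,$$
which is impossible.

Hence the point has $\tau=\tau_0$ or $\sigma=k$. As $e^{\Lambda\tau}\omega$ is positive and non-decreasing, in both cases $N\leq Ce^{\Lambda\tau_1}\omega(\tau_1)$ with $C$ independent of $\tau_1$. This gives \eqref{vbound} at time $\tau_1$.
\end{proof}

\subsection{Estimate For The Non-linearity}

From now on we set $u=v=0$ and $w=-1$ for $|\sigma|>D(\tau)$. Then $u$ is Lipschitz on $\mathbb R$, and \eqref{vbound} holds on $\mathbb R$ and integrates to
\begin{equation}\label{ubound}
    |u(\tau,\sigma)-u(\tau,0)|\leq C_1\,\omega(\tau)(1+|\sigma|)^{k+1}.
\end{equation}
Since $u^2$ vanishes to second order at the poles, $w$ is $C^1$ in $(\tau,\sigma)$, and $w_{\sigma\sigma}$ is continuous except for a finite jump at $|\sigma|=D(\tau)$. Therefore $w$ solves an equation on the whole line, with no singular terms at the poles:
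\begin{equation}\label{line}
    w_\tau=\mathcal Lw+F \qquad
    F=\begin{cases}-4v^2-2nGuv & |\sigma|<D(\tau)\\ 1 & |\sigma|>D(\tau).\end{cases}
\end{equation}

\begin{lem}\label{nonlin}
If $\omega$ is $\Lambda$-admissible, then for all $\sigma\neq\pm D(\tau)$
$$|F+4v^2|\leq C\omega^3(1+|\sigma|)^{3k+3}.$$
\end{lem}
\begin{proof}
Fix $(\tau,\sigma)$ with $\tau$ so large that $|u(\tau,0)-1|\leq\frac14$, and let $X$ be the right hand side of \eqref{ubound}. For $|\xi|\leq|\sigma|$ we have
$$(1+|\sigma|)\,|v(\tau,\xi)|\leq X \qquad |u(\tau,\xi)-1|\leq\tfrac14+X.$$
We must show $|F+4v^2|\leq CX^3$.

If $X\leq\frac14$, then $\frac12\leq u(\tau,\xi)\leq\frac32$ for $|\xi|\leq|\sigma|$. Hence $|\sigma|<D(\tau)$ and $|G|\leq4X^2$, so $|Guv|\leq6X^3$.

If $X>\frac14$, it is enough to show $|F+4v^2|\leq CX^2$. Beyond the poles this is clear, as $F+4v^2=1$. Between the poles, $u\leq6X$ together with \eqref{GK} and \eqref{typeI} gives
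\[
|Guv|=\Big|v^2+uv\int_0^\sigma K\,d\xi\Big|\leq v^2+Bu|\sigma v|\leq(1+6B)X^2. \qedhere
\]
\end{proof}

\section{Asymptotic Analysis of The Profile}\label{asympt}

\subsection{Reduction to Finitely Many Modes}

Unmarked norms and inner products are those of $\mathfrak H=L^2(\mathbb R,e^{-\sigma^2/4}d\sigma)$. The polynomials $h_m$ form an orthogonal basis of $\mathfrak H$ and satisfy (see \cite[Chapter V]{Sz})
$$\mathcal Lh_m=-\mu_mh_m \qquad \mu_m=\frac m2-1 \qquad h_m'=mh_{m-1} \qquad \|h_m\|^2=2m\|h_{m-1}\|^2.$$
In particular the $h_m''$ are mutually orthogonal, and $\|h_m''\|\leq(1+\mu_m)\|h_m\|$. We also need the following case of the Gagliardo--Nirenberg inequality \cite{Nir}: for a compact interval $I$ and $\phi\in H^2(I)$,
\begin{equation}\label{GN}
    \|\phi\|_{C^1(I)}\leq C_I\Big(\|\phi\|_{L^2(I)}+\|\phi\|_{L^2(I)}^{1/4}\|\phi''\|_{L^2(I)}^{3/4}\Big).
\end{equation}

Expand
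$$w(\tau,\sigma)=\sum_m a_m(\tau)h_m(\sigma).$$
Since $w$ is even, \textit{the index $m$ is even from now on}, so that $\mu_m=-1,0,1,2,\dots$ is an integer. By \eqref{ubound} with $\omega=1$, the function $w$ is bounded by a fixed polynomial. So \eqref{conv} and dominated convergence give
\begin{equation}\label{tozero}
    a_m(\tau)\to0 \qquad\text{for every } m.
\end{equation}

\begin{prop}\label{modes}
Let $\omega$ be $\Lambda$-admissible. Then for each $m$
\begin{equation}\label{ode}
    a_m'+\mu_ma_m=-4\frac{\langle v^2,h_m\rangle}{\|h_m\|^2}+O(\omega^3)=O(\omega^2),
\end{equation}
and for each compact interval $I$
\begin{equation}\label{finite}
    w=\sum_{\mu_m\leq2\Lambda}a_mh_m+O(\omega^2) \qquad\text{in } C^1(I).
\end{equation}
\end{prop}
\begin{proof}
Polynomials belong to $\mathfrak H$, so Lemma \ref{nonlin} and \eqref{vbound} give
$$\|F+4v^2\|\leq C\omega^3 \qquad \|F\|\leq C\omega^2$$
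for $\tau\geq\tau_0$, say. Pairing \eqref{line} with $h_m$ and integrating by parts, we get $a_m'+\mu_ma_m=\langle F,h_m\rangle/\|h_m\|^2$, and \eqref{ode} follows.

Let $\mu$ be the least integer greater than $2\Lambda$, and let $\pi$ be the orthogonal projection on the modes with $\mu_m\geq\mu$. For $q\in\mathfrak H$ and $r>0$, the function $\phi=e^{r\mathcal L}\pi q$ satisfies $\|\phi\|\leq e^{-\mu r}\|q\|$ and
$$\|\phi''\|\leq\sup_{j\geq0}\,(1+\mu+j)e^{-(\mu+j)r}\|q\|\leq\Big(1+\mu+\frac1r\Big)e^{-\mu r}\|q\|.$$
By \eqref{GN}, $\|\phi\|_{C^1(I)}\leq C(1+r^{-3/4})e^{-\mu r}\|q\|$. We apply this in the variation of constants formula
$$\pi w(\tau)=e^{(\tau-\tau_0)\mathcal L}\pi w(\tau_0)+\int_0^{\tau-\tau_0}e^{r\mathcal L}\pi F(\tau-r)\,dr.$$
Since $\omega(\tau-r)\leq e^{\Lambda r}\omega(\tau)$, for $\tau\geq\tau_0+1$ we obtain
$$\|\pi w(\tau)\|_{C^1(I)}\leq Ce^{-\mu\tau}+C\omega(\tau)^2\int_0^\infty(1+r^{-3/4})e^{-(\mu-2\Lambda)r}\,dr.$$
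The integral is finite, and $e^{-\mu\tau}=O(\omega^2)$ because $e^{-\Lambda\tau}=O(\omega)$. This proves \eqref{finite}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let
$$P(\tau)=\max_{|\sigma|\leq k_{1/3}}|v(\tau,\sigma)|.$$
This function is continuous for large $\tau$, and tends to zero by \eqref{conv}. If $e^{\tau/3}P(\tau)$ is unbounded as $\tau\to\infty$, Proposition \ref{neutralprop} below gives the second alternative. If it is bounded, Proposition \ref{expprop} gives the first or the third. \qed

\section{The Neutral Case}\label{neutral}

\begin{prop}\label{neutralprop}
If $e^{\tau/3}P(\tau)$ is unbounded, then alternative 2 of Theorem \ref{main} holds.
\end{prop}
\begin{proof}
Take $\Lambda=\frac13$. Fix a large $\tau_0$ with $P(\tau_0)>0$, and define
$$\omega(\tau)=e^{-\tau/3}\max_{\tau_0\leq r\leq\tau}e^{r/3}P(r).$$
This function is $\frac13$-admissible, since $P\leq\omega\leq\sup_{r\geq\tau_0}P(r)$. Writing $a=a_2$, Proposition \ref{modes} gives $a'=O(\omega^2)$ and, on compact sets,
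\begin{equation}\label{two}
    w=a_0+a(\sigma^2-2)+O(\omega^2) \qquad uv=\tfrac12w_\sigma=a\sigma+O(\omega^2).
\end{equation}

We first show that $a$ controls $\omega$. Let the maximum defining $\omega(\tau)$ be attained at $\tau_*\leq\tau$, and put $P_*=P(\tau_*)$. By hypothesis $\tau_*\to\infty$ as $\tau\to\infty$, so $P_*\to0$. For $\tau_*\leq r\leq\tau$ we have $\omega(r)=e^{-(r-\tau_*)/3}P_*$. Hence $\omega(\tau)\leq P_*\to0$ and
$$|a(\tau)-a(\tau_*)|\leq C\int_{\tau_*}^\tau\omega(r)^2\,dr\leq CP_*^2.$$
Now use the second formula in \eqref{two} at time $\tau_*$, on the interval $|\sigma|\leq k$, where $u\geq\frac12$. It gives
$$P_*\leq2k|a(\tau_*)|+CP_*^2\leq2k|a(\tau)|+C'P_*^2.$$
The last term can be absorbed for large $\tau$, so
\begin{equation}\label{dom}
    0<\omega(\tau)\leq P_*\leq4k|a(\tau)|.
\end{equation}

By \eqref{two} and \eqref{dom}, $v/a\to\sigma$ pointwise. By \eqref{vbound} and \eqref{dom}, $|v/a|\leq C(1+|\sigma|)^k$ on $\mathbb R$. We may therefore divide \eqref{ode} for $m=2$ by $a^2$ and use dominated convergence:
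$$\Big(\frac1a\Big)'=-\frac{a'}{a^2}\longrightarrow4\,\frac{\langle\sigma^2,h_2\rangle}{\|h_2\|^2}=4,$$
where we used $\sigma^2=h_2+2h_0$. Thus $a=\frac{1+o(1)}{4\tau}$, and $\omega=O(1/\tau)$ by \eqref{dom}.

Finally, \eqref{ode} for $m=0$ gives $(e^{-\tau}a_0)'=O(e^{-\tau}\tau^{-2})$. Integrating from $\tau$ to $\infty$ and using \eqref{tozero}, we get $a_0=O(\tau^{-2})$. So \eqref{two} becomes
$$w=\frac{\sigma^2-2}{4\tau}+o\Big(\frac1\tau\Big).$$
Since $u-1=w/(u+1)$ and $u\to1$, this is alternative 2.
\end{proof}

\section{The Exponential Case}\label{exp}

\begin{prop}\label{expprop}
If $e^{\tau/3}P(\tau)$ is bounded, then alternative 1 or alternative 3 of Theorem \ref{main} holds.
\end{prop}
\begin{proof}
The hypothesis says that $e^{-\beta\tau}$ is $\beta$-admissible for $\beta=\frac13$. Suppose this is known for some $\beta=2^j/3$ with $j\geq0$. Since $2\beta$ is not an integer, $\mu_m\leq2\beta$ implies $\mu_m<2\beta$. For such $m$, \eqref{ode} shows that
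$$(e^{\mu_m\tau}a_m)'=O\big(e^{(\mu_m-2\beta)\tau}\big)$$
is integrable at infinity. Hence $a_m=c_me^{-\mu_m\tau}+O(e^{-2\beta\tau})$ for a constant $c_m$, and $c_0=c_2=0$ by \eqref{tozero}. Now \eqref{finite} reads
\begin{equation}\label{expansion}
    w=\sum_{0<\mu_m<2\beta}c_me^{-\mu_m\tau}h_m+O(e^{-2\beta\tau}) \qquad\text{in $C^1$ on compact sets}.
\end{equation}

If some coefficient in this sum is non-zero, let $c_m$ be the first one. Then $m\geq4$ is even, and $u-1=w/(u+1)$ gives alternative 3 with $c=c_m/2\neq0$.

Otherwise \eqref{expansion} shows that both $u-1$ and $v=w_\sigma/(2u)$ are $O(e^{-2\beta\tau})$ on every compact set. In particular $e^{-2\beta\tau}$ is $2\beta$-admissible, and we repeat the argument with $2\beta$ in place of $\beta$.

If this process never stops, then for every $\beta=2^j/3$ the function $e^{-\beta\tau}$ is $\beta$-admissible and $u(\tau,0)-1=O(e^{-\beta\tau})$. By \eqref{ubound}, for large $\tau$
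$$|u(\tau,\sigma)-1|\leq C_\beta\,e^{-\beta\tau}(1+|\sigma|)^{k_\beta+1} \qquad\text{for all }\sigma\in\mathbb R.$$
Given $A>0$, choose $\beta>A$. On $|\sigma|\leq A\sqrt\tau$ the right hand side is eventually less than $e^{-A\tau}$. In particular $u>0$ on this interval, so the interval lies between the poles, and alternative 1 holds.
\end{proof}

\end{document}
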